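\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\pp}{\mathbb P}
\newcommand{\Oh}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\rat}{\dashrightarrow}
\DeclareMathOperator{\irr}{irr}
\renewcommand{\labelenumi}{(\roman{enumi})}
\numberwithin{equation}{section}

\begin{document}
\title{The degree of irrationality of surfaces with $p_g=0$\\
and of varieties without holomorphic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The degree of irrationality of a variety is the least degree of a dominant
rational map to a projective space of the same dimension. For surfaces of
general type with $p_g=0$ it is at most $29$, as one sees from the
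pluricanonical maps. We show that no bound holds for all surfaces with
$p_g=q=0$: every positive integer is the degree of irrationality of such a
surface. The degree remains unbounded among surfaces with the integral
cohomology ring of a rational surface.

Every positive integer is also the degree of irrationality of a simply
connected threefold without holomorphic forms, and the degree is unbounded
for fourfolds of general type without holomorphic forms. The lower bounds
come from multiple fibres, and they persist after taking products with
projective spaces.
\end{abstract}

\section{Introduction}

Surfaces with $p_g=q=0$ first appeared as counterexamples to a proposed
rationality criterion, and since Enriques and Campedelli many of them have
been described as covers of small degree of rational surfaces. The
bicanonical map is one source of such covers. Mendes Lopes and Pardini
\cite{MP1} proved that, for minimal surfaces of general type with $p_g=0$, it
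has degree $1$ if $K^2=9$ and degree at most $2$ if $K^2=7,8$. One may ask
how large the degree of a cover has to be if all maps are allowed. The
\emph{degree of irrationality} $\irr X$ of a variety $X$ is the least degree
of a dominant rational map $X\rat\pp^{\dim X}$. Is it bounded on surfaces
with $p_g=q=0$?

The usual lower bounds for $\irr X$ use traces of holomorphic forms (see
\cite{AP}, \cite{BDELU} and the survey \cite{CM}), so they say nothing here.
Chen and Stapleton \cite{CS} used forms in positive characteristic to show
that Fano hypersurfaces have unbounded degree of irrationality, but the
dimension of their examples tends to infinity. For a surface with $p_g=q=0$
one can sometimes obtain $\irr\ge3$ by excluding involutions. We know of no
earlier example with $\irr\ge4$. We prove the following:

\begin{thm}\label{main}
For every integer $d\ge2$ there exist:
\begin{enumerate}
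\item a surface $S$ with $p_g=q=0$ and $\irr S=d$;
\item a surface $S$ with $p_g=0$, $H_1(S,\Z)=0$ and $\irr S\ge d$;
\item a simply connected threefold $X$ without holomorphic forms and with
$\irr X=d$;
\item a fourfold $V$ of general type without holomorphic forms and with
$\irr V\ge d$.
\end{enumerate}
\end{thm}

The surfaces in (ii) have the cohomology ring of $\pp^2$ blown up at nine
points and a universally trivial Chow group of zero-cycles. So neither
cohomology nor decomposition of the diagonal detects that they are irrational.

The lower bounds hold in a stronger form. We say that a variety $X$ has
\emph{property $I_d$} if no variety dominating $X$ admits a dominant,
generically finite rational map of degree $<d$ to a rationally connected
variety. This implies $\irr(X\times\pp^N)\ge d$ for all $N\ge0$. All the
varieties of Theorem~\ref{main} have property $I_d$.

For surfaces we can say more precisely where the large values occur:

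\begin{thm}\label{surfaces}
Let $S$ be a minimal surface with $p_g=q=0$, and let $d\ge2$.
\begin{enumerate}
\item If the Kodaira dimension of $S$ is not $1$, then $\irr S\le29$.
\item If $S$ has an elliptic fibration with at least $2d$ fibres of
multiplicity $\ge d$, then $S$ has property $I_d$. If moreover every multiple
fibre has multiplicity $d$, then $\irr S=d$.
\end{enumerate}
\end{thm}

No generality assumption is needed in (ii), and the number $2d$ is best
possible up to a factor $2$ (Example~\ref{sharp}).

The method is elementary. A map of small degree to a rationally connected
variety produces a family of curves whose genus is bounded above by
Castelnuovo's inequality, while multiple fibres bound the genus from below.
The point is that multiplicities $\ge d$ cannot be removed by passing to a
subfield of index $<d$. The idea that multiple fibres make a rational base
behave like a variety of general type is due to Campana \cite{Ca}; in
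arithmetic it appears in \cite{CSS}. The threefolds are a variant of the fibre
products that Bogomolov and Tschinkel \cite{BT} introduced for a different
purpose. We choose the two factors so that no holomorphic form survives.

Our surfaces have Kodaira dimension $1$. We do not decide whether a surface of
general type with $p_g=0$ can have $\irr\ge4$, nor whether $\irr$ is bounded
on simply connected surfaces with $p_g=0$. The method cannot apply to
rationally connected varieties, which do not have property $I_2$.

Section~\ref{fibres} contains the general lower bound. In
Section~\ref{proof} we prove Theorem~\ref{surfaces}. In
Section~\ref{examples} we construct the examples that prove
Theorem~\ref{main}.

\paragraph{Notations and conventions}
The ground field is $\C$. Varieties are irreducible, smooth and projective,
except for open subsets, parameter spaces, images and quotients. We say that
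$X$ is \emph{without holomorphic forms} if $H^0(X,\Omega^p_X)=0$ for all
$p>0$. A divisor is \emph{divisible by $m$} if all its coefficients are. We
write $\equiv$ for linear and $\sim$ for numerical equivalence.

\section{Multiple fibres and maps of small degree}\label{fibres}

All our lower bounds are applications of the following statement.

\begin{prop}\label{key}
Let $T$ be a variety of dimension $k\ge1$, let $\ell$ be a divisor on $T$
such that $|\ell|$ defines a birational morphism onto its image, and let
$D_1,\dots,D_r$ be pairwise disjoint smooth divisors on $T$. Let
$h\colon X\to T$ be a surjective morphism such that $h^*D_i$ is divisible by
$m_i$ for $i=1,\dots,r$.

Assume that there is a dominant rational map $X\rat W$ of finite degree $n$,
with $W$ rationally connected. Then there is a positive divisor $e$ of $n$
such that, setting $m_i'=m_i/\gcd(m_i,e)$, no positive multiple of
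\begin{equation}\label{class}
K_T+\sum_{i=1}^r\Big(1-\frac1{m_i'}\Big)D_i-2\Big(\frac ne-1\Big)\ell
\end{equation}
is linearly equivalent to an effective (possibly zero) divisor.
\end{prop}

\begin{proof}
\emph{Step 1: an intermediate variety.}
Let $L\subset\C(X)$ be the subfield generated by $\C(W)$ and $\C(T)$. Set
$e=[\C(X):L]$ and $n'=n/e=[L:\C(W)]$. Choose a model $X'$ of $L$ with
morphisms $g\colon X'\to W$ and $h'\colon X'\to T$. Blowing up $X$ preserves
the hypotheses, so we may assume that $\pi\colon X\to X'$ is a morphism. We
have an equality of divisors
\[
e\,h'^*D_i=\pi_*\pi^*h'^*D_i=\pi_*h^*D_i ,
\]
and the right hand side is divisible by $m_i$. Hence $h'^*D_i$ is divisible by
$m_i'$.

Let $s_0,\dots,s_N$ be a basis of $H^0(T,\ell)$. The ratios $s_j/s_0$ generate
$\C(T)$, so they generate $L$ over $\C(W)$. By the primitive element theorem,
a general linear combination $t$ of them with complex coefficients satisfies
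$L=\C(W)(t)$. The function $t$ is not constant, so its minimal polynomial over
$\C(W)$ has a nonconstant coefficient $\alpha$. Let $W^0\subset W$ be a dense
open set over which $g$ is finite and \'etale, and $t$ is regular and
injective on each fibre of $g$.

\emph{Step 2: a family of curves.}
Since $W$ is rationally connected, there are a smooth irreducible parameter
space $U$ and a morphism $u\colon U\times\pp^1\to W$ such that the induced map
$U\times\pp^1\times\pp^1\to W\times W$ is dominant \cite[IV.3]{Ko}. In
particular the general curve of this family meets $W^0$, and $\alpha$ is not
constant on it.

The fibre product $u^{-1}(W^0)\times_WX'$ is finite and \'etale of degree $n'$
over $u^{-1}(W^0)$. If $t$ were locally constant on its fibres over $U$, the
same would be true of $\alpha$, which is a symmetric function of the values of
$t$. So we can choose a connected component on which $t$ is not locally
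constant along the general fibre. This component dominates $W$. As $g$ is
generically finite, it also dominates $X'$.

Compactify the component over $U$, resolve its singularities and its maps to
$\pp^1$ and $X'$, take the Stein factorization over $U$ and shrink the base.
We obtain a smooth family $\cC\to U'$ of connected projective curves over a
smooth irreducible base, a morphism $x\colon\cC\to\pp^1$ and a dominant
morphism $\cC\to X'$. Let $v\colon\cC\to T$ be the composition with $h'$, and
let $C$ be a general fibre of $\cC\to U'$. For a divisor $D$ on $T$ we write
$DC$ for the degree of $v^*D$ on $C$.

\emph{Step 3: an upper bound for the genus.}
On $C$ the function $x$ has degree $a$ with $1\le a\le n'$, and $t$ has degree
$b$ with $1\le b\le\ell C$. By the choice of $W^0$, the map
$(x,t)\colon C\to\pp^1\times\pp^1$ is birational onto its image. The image has
arithmetic genus $(a-1)(b-1)$, and therefore
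\begin{equation}\label{upper}
2g(C)-2\le2(a-1)(b-1)-2<2(n'-1)\,\ell C .
\end{equation}

\emph{Step 4: a lower bound for the genus.}
By Step 1 we can write $v^*D_i=m_i'G_i$, with $G_i$ an effective divisor on
$\cC$. Near a point of $D_i$ choose coordinates $y_1,\dots,y_k$ on $T$ with
$D_i=\{y_1=0\}$. If $f$ is a local equation of $G_i$, then $v^*y_1$ is a unit
times $f^{m_i'}$, so $v^*(dy_1\wedge\dots\wedge dy_k)$ is divisible by
$f^{m_i'-1}$. The $D_i$ are disjoint, so pullback of forms gives a map
\[
M:=\Oh_{\cC}\Big(v^*K_T+\sum(m_i'-1)G_i\Big)\longrightarrow\Omega^k_{\cC}.
\]
Compose it with the natural surjection
$\Omega^k_{\cC}\to\Omega^1_{\cC/U'}\otimes\Omega^{k-1}_{U'}$. The composition
is not zero. Indeed, at a general point $dv$ is surjective, and it does not
kill a nonzero vector $\xi$ tangent to the fibre, because $t$ is not constant
on $C$. So the contraction of $\xi$ with the pullback of a local volume form
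of $T$ is nonzero.

Restricting to $C$ we get a nonzero map from $M|_C$ to a direct sum of copies
of $\omega_C$. Hence
\begin{equation}\label{lower}
\Big(K_T+\sum\Big(1-\frac1{m_i'}\Big)D_i\Big)C=\deg M|_C\le2g(C)-2 .
\end{equation}

By (\ref{upper}) and (\ref{lower}), the class (\ref{class}) has negative
degree on $C$. An effective divisor has nonnegative degree on $C$, since $v$
is dominant. This proves the proposition.
\end{proof}

If $X_1$ dominates $X$, then a suitable blowup of $X_1$ maps onto $T$ with the
same divisibility properties. So a lower bound $n\ge d$ deduced from
Proposition~\ref{key} always gives property $I_d$.

\begin{cor}\label{line}
Let $d\ge2$ and let $h\colon X\to\pp^1$ be a surjective morphism. Assume that
there are distinct points $P_1,\dots,P_{2d}$ such that each $h^*P_i$ is
divisible by an integer $m_i\ge d$. Then $X$ has property $I_d$.
\end{cor}

\begin{proof}
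Apply Proposition~\ref{key} with $T=\pp^1$, $D_i=P_i$ and $\ell$ a point. The
conclusion reads
\[
\sum_{i=1}^{2d}\Big(1-\frac1{m_i'}\Big)<\frac{2n}e .
\]
Assume that $n\le d-1$. If $e=1$, then $m_i'\ge d$, so the left hand side is
at least $2d-2\ge2n$. If $e\ge2$, then $e<m_i$ gives $m_i'\ge2$, so the left
hand side is at least $d>n\ge2n/e$. Both cases are contradictory.
\end{proof}

\section{Proof of Theorem~\ref{surfaces}}\label{proof}

A minimal surface with $p_g=q=0$ is rational, an Enriques surface, properly
elliptic or of general type \cite{BHPV}. A rational surface has $\irr=1$. We
treat the elliptic surfaces, which include the Enriques surfaces, and then the
surfaces of general type.

\subsection{The elliptic case}

Let $f\colon S\to\pp^1$ be an elliptic fibration, with general fibre $F$; the
base is rational because $q=0$. The following upper bound is classical, and we
include the short proof.

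\begin{lem}\label{index}
Let $\lambda\ge2$ be a common multiple of the multiplicities of the fibres of
$f$. Then $\irr S\le\lambda$.
\end{lem}

\begin{proof}
Since $p_g=0$, the group of divisors modulo numerical equivalence is
$H^2(S,\Z)$ modulo torsion, a unimodular lattice. Write $F\sim cL$ with $c>0$
and $L$ primitive. Then $L^2=K_SL=0$, so $\chi(\Oh_S(L+NF))=1$ for every $N$.
For $N\gg0$ we have $h^2(L+NF)=0$ by Serre duality, and so $|L+NF|$ contains a
divisor $Z$.

We have $ZF=Z^2=0$. By Zariski's lemma $Z$ is a sum of divisors of the form
$\frac1mF'$, where $F'$ is a fibre and $m\ge1$ is its multiplicity. Hence
$\frac1c+N\in\frac1\lambda\Z$, that is, $c$ divides $\lambda$.

By unimodularity there is a divisor whose intersection number with $L$ is $1$.
A multiple $D$ of it satisfies $DF=\lambda$. The generic fibre of $f$ is a
curve of genus $1$ over $\C(\pp^1)$, on which $D$ has $\lambda\ge2$
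independent sections. The ratio of two of them, together with $f$, defines a
dominant map $S\rat\pp^1\times\pp^1$ of degree at most $\lambda$.
\end{proof}

Part (ii) of the theorem follows from Corollary~\ref{line} and from
Lemma~\ref{index} with $\lambda=d$. An Enriques surface has an elliptic
fibration whose multiple fibres are two double fibres, so it has $\irr=2$ by
Lemma~\ref{index}.

\subsection{The case of general type}

Let $\Sigma\subset\pp^N$ be a nondegenerate surface, with $N\ge3$. Projection
from a general point of $\Sigma$ is generically finite, and its degree times
the degree of the image is $\deg\Sigma-1$. Therefore, if
$\varphi\colon S\rat\Sigma$ is dominant, then
\[
\irr S\le\deg\varphi\cdot\deg\Sigma-(N-2).
\]

We have $1\le K_S^2\le9$. If $K_S^2\ge2$, the bicanonical image is a surface
in $\pp^{K_S^2}$ by Xiao's theorem \cite{Xi}, and
$\deg\varphi\cdot\deg\Sigma\le4K_S^2$. This gives
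$\irr S\le3K_S^2+2\le29$. If $K_S^2=1$, the tricanonical map is birational
onto a surface of degree at most $9$ in $\pp^3$ by Miyaoka's theorem
\cite{Mi}, so $\irr S\le8$. This completes the proof of
Theorem~\ref{surfaces}. \qed

\section{Examples}\label{examples}

Examples \ref{ex1}, \ref{ex2}, \ref{ex3} and \ref{ex4} prove the four parts of
Theorem~\ref{main}. We use the following standard fact
\cite[Chapter~II, Theorem~2.3]{FM}. A relatively minimal compact complex
elliptic surface over $\pp^1$, with positive Euler number and with multiple
fibres of multiplicities $m_1,\dots,m_r$, has fundamental group
\begin{equation}\label{group}
\langle x_1,\dots,x_r\mid x_1^{m_1}=\dots=x_r^{m_r}=x_1\cdots x_r=1\rangle .
\end{equation}

\begin{ex}\label{ex1}
Take a relatively minimal rational elliptic surface with a section, and
perform logarithmic transformations of multiplicities $m_1,\dots,m_r$ on $r$
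smooth fibres \cite[V.13]{BHPV}. The resulting surface $S(m_1,\dots,m_r)$ has
Euler number $12$, so $\chi(\Oh)=1$. The group (\ref{group}) has finite
abelianization. Hence $b_1=0$ and $p_g=q=0$. A surface with even $b_1$ is
K\"ahler, and a K\"ahler surface with $p_g=0$ is projective.

Let $S_d=S(d,\dots,d)$, with $r=2d$. By Corollary~\ref{line} it has property
$I_d$, and by Lemma~\ref{index} we have $\irr S_d=d$.
\end{ex}

\begin{ex}\label{ex2}
Let $m_1,\dots,m_{2d}$ be distinct primes, all at least $d$, and let
$S=S(m_1,\dots,m_{2d})$. By Corollary~\ref{line}, $S$ has property $I_d$. By
(\ref{group}), $H_1(S,\Z)$ is the quotient of $\bigoplus\Z/m_i$ by the element
$(1,\dots,1)$, and so it vanishes.

It follows that the cohomology of $S$ is torsion free, with unimodular
intersection form of signature $(1,9)$. The form is odd by Rokhlin's theorem.
So $H^*(S,\Z)$ is isomorphic to the cohomology ring of $\pp^2$ blown up at
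nine points. Moreover $CH_0(S)=\Z$, because $S$ has $p_g=q=0$ and is not of
general type \cite{BKL}. For a surface with torsion free N\'eron--Severi
group, this implies that $CH_0$ is universally trivial \cite{ACP}.
\end{ex}

\begin{ex}\label{ex3}
The threefold is a fibre product over $\pp^1$ of two rational surfaces $R$ and
$T$. The first has a single multiple fibre. The second carries a pencil of
curves of large genus.

\medskip\noindent\emph{The surface $R$.}
Let $E$ be an elliptic curve, $\tau\in E$ a point of order $d$ and $\zeta$ a
primitive $d$-th root of $1$. The dihedral group $G=\langle\rho,\iota\rangle$
of order $2d$ acts on $E\times\pp^1$ by
\[
\rho(z,w)=(z+\tau,\zeta w),\qquad\iota(z,w)=(-z,w^{-1}).
\]
Let $R$ be the minimal resolution of the quotient. The function
$t=w^d+w^{-d}$ defines an elliptic fibration $R\to\pp^1$. The group acts
freely near $E\times\{0,\infty\}$, so the fibre over $t=\infty$ has
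multiplicity $d$. The fibres over $t=\pm2$ are of type $I_0^*$, and all the
others are smooth.

By (\ref{group}), $R$ is simply connected. It is rational, because $K_R$ is
numerically $-\frac1d$ times a fibre. The image of
$\langle\tau\rangle\times\pp^1$ is a multisection of degree $d$. Let
$R^0\subset R$ be the open set where $t$ is finite and the fibration is
smooth. A fibre of type $I_0^*$ has reduced components, so $R^0\to\C$ is
surjective.

\medskip\noindent\emph{The surface $T$.}
Set $a=2d-1$. Let $A,B,Q$ be general ternary forms of degrees $a$, $a-1$ and
$2$. Consider the pencil of plane curves of degree $2a$ spanned by $A^2$ and
$QB^2$.

A base point with $A=B=0$ is a double point of the pencil and is resolved by
one blowup, with exceptional curve $E_i$. A base point with $A=Q=0$ is
resolved by two blowups at simple points. We denote by $E_j'$ and $E_j''$ the
total transforms of the two exceptional curves; the curve $E_j''$ is a section
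of the pencil. Let $T$ be the resulting surface and $\ell$ the pullback of a
line. The pencil is a morphism
\[
t=2\,\frac{A^2+QB^2}{A^2-QB^2}\colon T\to\pp^1 ,
\]
which has connected fibres because it has a section. After multiplying $B$ by
a general constant, we may assume that the fibre $F$ over $t=\infty$ is smooth
and irreducible. We have
\[
F\equiv2a\ell-2\sum E_i-\sum(E_j'+E_j''),\qquad
K_T\equiv-3\ell+\sum E_i+\sum(E_j'+E_j''),
\]
and therefore
\begin{equation}\label{adjoint}
2K_T+F\equiv4(d-2)\ell+\sum(E_j'+E_j'').
\end{equation}

\medskip\noindent\emph{The threefold.}
Let $X^0=R^0\times_{\C}(T\setminus F)$. The projection $X^0\to T\setminus F$
is smooth and surjective, with general fibre $E$, so $X^0$ is smooth and
irreducible. Let $X$ be a smooth projective compactification of $X^0$ on which
the projections to $R$ and to $T$ are morphisms. Call the second one $h$.

\medskip\noindent\emph{The degree of irrationality is $d$.}
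The divisor $h^*F$ is also the pullback of the multiple fibre of $R$, so it is
divisible by $d$. Apply Proposition~\ref{key} with $r=1$, $D_1=F$ and $m_1=d$,
and assume that $n\le d-1$. Then $e<d$, so $m_1'\ge2$, and $n/e-1\le d-2$. The
class (\ref{class}) is thus the sum of
\[
K_T+\tfrac12F-2(d-2)\ell
\]
and of nonnegative multiples of $F$ and $\ell$. By (\ref{adjoint}) it has an
effective multiple, a contradiction. So $X$ has property $I_d$.

On the other hand, the multisection of $R$ gives a divisor of degree $d$ on
the generic fibre of $h$. As in Lemma~\ref{index}, we get a dominant map
$X\rat T\times\pp^1$ of degree at most $d$. Hence $\irr X=d$.

\medskip\noindent\emph{There are no holomorphic forms.}
The fibres of $T\to\pp^1$ are connected, so $\C(T)\otimes_{\C(t)}\C(w)$ is a
field. It is Galois over $\C(T)$ with group $G$. Let $Y$ be a model of this
field on which $G$ acts. Then $X$ is birational to $(E\times Y)/G$. The
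equation $w^d+w^{-d}=t$ gives
\[
w^d=\frac{A+B\sqrt Q}{A-B\sqrt Q}.
\]
So $Y/\langle\rho\rangle$ is birational to the double plane branched on the
conic $Q=0$, which is a quadric. A $\rho$-invariant holomorphic form on $Y$ is
$\frac1d$ times the pullback of its trace, which is a holomorphic form on the
quadric. Hence the only such forms are the constants.

A holomorphic form on $X$ pulls back to a $G$-invariant holomorphic form
$\beta+dz\wedge\gamma$ on $E\times Y$, where $\beta$ and $\gamma$ are
holomorphic forms on $Y$. Since $\rho^*dz=dz$, both $\beta$ and $\gamma$ are
$\rho$-invariant, and so they are constants. Since $\iota^*dz=-dz$, we have
$\gamma=0$. Thus $H^0(X,\Omega^p_X)=0$ for $p>0$.

\medskip\noindent\emph{The threefold is simply connected.}
Let $\Sigma\subset T$ be one of the sections $E_j''$. The surface $T$ is simply
connected and $F$ is irreducible, so $\pi_1(T\setminus F)$ is normally
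generated by a small loop around $F$. This loop can be taken in
$\Sigma\setminus F\cong\C$. Hence $T\setminus F$ is simply connected.

By a lemma of Nori \cite[Lemma~1.5]{No}, a smooth surjective morphism $U\to U'$
of smooth connected quasi-projective varieties, with connected general fibre
$\Phi$, gives an exact sequence $\pi_1(\Phi)\to\pi_1(U)\to\pi_1(U')\to1$. So
$\pi_1(X^0)$, and with it its quotient $\pi_1(X)$, is generated by the loops
in a general fibre of $h$.

Over the set where $t\ne\pm2,\infty$ the map $h$ is a fibre bundle, so we may
use a fibre over a point of $\Sigma$. That fibre lies in
$R^0\times_{\C}(\Sigma\setminus F)\cong R^0$. The inclusion of this copy of
$R^0$ in $X$ extends to a morphism from a blowup of $R$, which is simply
connected. So the loops in the fibre are trivial in $X$, and $\pi_1(X)=1$.
\end{ex}

\begin{ex}\label{ex4}
Let $Y$ be a minimal surface of general type with $p_g=q=0$ and with an
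involution $\sigma$. For instance, take one of the surfaces with $K^2=7$ or
$8$ of \cite[Examples 4.1 and 4.2]{MP1}, with its bicanonical involution. Let
$S_d$ be as in Example~\ref{ex1}. Choose a very ample divisor $H$ on $S_d$
such that $K_{S_d}+H$ is ample, and let $Z\to S_d$ be the double cover
branched on a smooth curve of $|2H|$. Then $Z$ is of general type. Call its
covering involution $\sigma'$.

The fixed locus of $(\sigma,\sigma')$ on $Y\times Z$ has codimension at least
$2$. So the quotient map is \'etale in codimension $1$, and the singularities
of the quotient are of type $\frac12(1,1,0,0)$ or $\frac12(1,1,1,0)$. These
are canonical. Hence a resolution $V$ of the quotient is of general type.

Since $Y$ has no holomorphic forms, the invariant holomorphic forms on
$Y\times Z$ are the $\sigma'$-invariant forms on $Z$. These come from $S_d$,
so $V$ is without holomorphic forms. Finally $V$ dominates $S_d$, and so it
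has property $I_d$.
\end{ex}

\begin{ex}\label{sharp}
We show that $2d$ cannot be replaced by $d-1$ in Theorem~\ref{surfaces}, (ii).
Let $d\ge3$ and $r=d-1$. Let $c\colon\pp^1\to\pp^1$ be the Chebyshev map of
degree $r$, defined by $c(y+y^{-1})=y^r+y^{-r}$. It is branched at most over
$\pm2$ and $\infty$. Exactly two points of $c^{-1}\{\pm2\}$ are unramified,
and the others have ramification index $2$.

Compose $c$ with an automorphism of the target that fixes $\pm2$ and moves
$\infty$. Pull back the surface $R$ of Example~\ref{ex3} by this map. The
relatively minimal model $S$ of the pullback has two fibres of type $I_0^*$,
$d-1$ fibres of multiplicity $d$ with smooth support, and no other singular
fibres. So it has Euler number $12$, and $p_g=q=0$ as in Example~\ref{ex1}. It
has a rational map of degree $d-1$ onto the rational surface $R$, and hence
$\irr S<d$.
\end{ex}

\end{document}
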